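\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Absence of level repulsion in the semiclassical nearest neighbor
spacing distribution of magnetoexcitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Schweiner \emph{et al.} [Phys. Rev. E \textbf{95}, 062205 (2017)] fitted
numerical spectra of magnetoexcitons in cubic semiconductors with the Wigner
surmises for the transitions between Poissonian, GOE and GUE statistics. They
left open how the result depends on the effective Planck constant $\hbar$.
Here we prove a bound on the spacing distribution of the same Hamiltonian for
$\hbar\to0$, without any statistical assumption. In any window of negative
scaled energies, and after merging spectra over a short range of field
strengths, the cumulative distribution satisfies $F(s)\ge cs$ for small $s$,
down to any power of $\hbar$. This holds on an open set of band parameters and
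field directions. The set includes weak cubic warping, and also warping of any
strength near the line $\gamma_2=-2\gamma_3$ of Luttinger parameters, on which
one hole band is exactly isotropic. On this set, neither GOE nor GUE statistics
is the semiclassical limit, nor is any transition formula with a nonzero
coupling parameter.
\end{abstract}

\maketitle

\section{Introduction}

According to the conjectures of Bohigas, Giannoni and Schmit~\cite{BGS} and of
Berry and Tabor~\cite{BT}, the levels of a chaotic system repel each other like
the eigenvalues of a random matrix, whereas those of an integrable system are
uncorrelated. Both conjectures refer to the semiclassical limit. Measured and
computed spectra often lie between the two cases and are compared with
interpolating formulas. A widely used family is derived from $2\times2$
matrices~\cite{LH,SBW}. It generalizes the Wigner surmise to the transitions
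between Poissonian statistics and the Gaussian orthogonal (GOE) and unitary
(GUE) ensembles.

Excitons in a magnetic field have become a test case for these formulas.
A{\ss}mann \emph{et al.}~\cite{Ass} reported GUE statistics in
$\mathrm{Cu_2O}$. Schweiner, Main and Wunner showed that the cubic valence band
breaks the antiunitary symmetry known from the hydrogen atom~\cite{SMW1}. In
Ref.~\cite{SMW2} they fitted several hundred levels at a time with the formulas
for $\mathrm{GOE}\to\mathrm{GUE}$ and $\mathrm{Poisson}\to\mathrm{GUE}$, and
concluded that the Wigner surmise holds for this system. A two-parameter
formula for the whole triangle followed in Ref.~\cite{SLMW}. These results are
numerical, and Ref.~\cite{SMW2} names their dependence on $\hbar$ as an open
problem.

A different limiting behavior was predicted by Berry and Robnik~\cite{BR} for
systems with regular regions in phase space. They assume that regular and
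chaotic regions contribute statistically independent level sequences, which
leads to a spacing density with $P(0)>0$. This has been observed numerically
very far in the semiclassical regime~\cite{Prosen}. For $\mathrm{Cu_2O}$
without fields, regular motion around nearly circular orbits was found
numerically by Ertl \emph{et al.}~\cite{Ertl}. On the rigorous side, invariant
tori are known to carry approximate eigenstates, or
quasimodes~\cite{Laz,CdV,Pop1}. Shnirelman's addendum to Ref.~\cite{Laz} obtains
nearly degenerate doublets from time-reversal symmetry, and pair correlations
have been studied for families of integrable systems~\cite{Sar,Zel}. Neither
result applies to a nonintegrable system without antiunitary symmetry. We are
not aware of any earlier rigorous result on the spacing distribution of
magnetoexcitons.

In this paper we prove that, for an open set of parameters, magnetoexcitons
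have no level repulsion in the semiclassical limit. The proof has three
ingredients. First, we find hole bands whose classical dynamics is exactly or
nearly that of a hydrogen atom in a magnetic field. Second, an explicit twist
determinant gives invariant tori in these bands at every negative scaled
energy. Third, a deterministic inequality converts crossings of the
corresponding levels into small spacings. This inequality replaces the
independence assumption of Berry and Robnik. The idea of exploiting different
level velocities under a change of parameter comes from the work of Hassell and
Gomes on eigenfunctions~\cite{Has,Gom,GH}.

The paper is organized as follows. Section~\ref{sec:H} defines the spacing
distributions and states the theorem. The tori are constructed in
Sec.~\ref{sec:class}, and the proof is completed in Sec.~\ref{sec:small}. In
Sec.~\ref{sec:trans} we draw the consequences for the transition formulas.
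Section~\ref{sec:sum} gives a summary and the limitations of the result.

\section{Hamiltonian and spacing distributions\label{sec:H}}

We use the model of Ref.~\cite{SMW2} without an electric field, in exciton
Hartree units. Let $\bm b$ be the direction of the magnetic field and
$\gamma=B/B_0$ its strength. With lengths in units of $\gamma^{-2/3}$ and
energies in units of $\gamma^{2/3}$, the Hamiltonian reads
\begin{equation}
H(w)=\frac{\alpha_{\rm e}}{2}(\bm p+\bm A)^2
+\frac12\Lambda(-\bm p+\bm A)-\frac1r,
\qquad \bm p=-i\hbar\nabla,\qquad \bm A=\frac12\,\bm b\times\bm r .
\label{H}
\end{equation}
From now on $\hbar=1/w=\gamma^{1/3}$ is the effective Planck constant, and all
energies are scaled energies. Products of operators are symmetrized, and
$\alpha_{\rm e}=m_0/(m_{\rm e}\gamma_1')$. Inserting the quasispin matrices
$I_{i,jk}=-i\varepsilon_{ijk}$ into the kinetic energy of the hole gives the
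real symmetric $3\times3$ matrix
\begin{equation}
\Lambda(\bm k)=\alpha_{\rm t}k^2+Q(\bm k),\qquad
Q_{ii}=a\,k_i^2,\qquad Q_{ij}=d\,k_ik_j\quad(i\ne j),
\end{equation}
with
\begin{equation}
a=\frac{6\gamma_2}{\gamma_1'}=3\mu'-\frac{18}{5}\delta',\qquad
d=\frac{6\gamma_3}{\gamma_1'}=3\mu'+\frac{12}{5}\delta',\qquad
\alpha_{\rm t}=1-\alpha_{\rm e}-\frac a3 .
\end{equation}
The parameter $\delta'$ measures the cubic warping. We call a point
$(\alpha_{\rm e},\mu',\delta',\bm b)$ \emph{admissible} if all masses are
positive, i.e., if $\alpha_{\rm e}>0$ and $\Lambda(\bm k)>0$ for $\bm k\neq0$.

We fix one parity and an arbitrary compact interval
$\mathcal J\subset(-\infty,0)$ of positive length. The letters $c$ and $C$
denote positive constants which may change from line to line. They may depend
on the parameter point and on $\mathcal J$, but not on $w$.

Let $T$ be the kinetic part of Eq.~(\ref{H}). For small $c$ the symbol of
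$T-cp^2$ is a nonnegative matrix-valued quadratic form in $(\bm r,\bm p)$. Its
anti-Wick quantization is nonnegative and differs from the symmetrized operator
by $\hbar$ times a constant matrix. Hence
\begin{equation}
T\ge cp^2-C\hbar. \label{T}
\end{equation}
We define $H$ by the Friedrichs extension. Comparison with the hydrogen atom by
the min-max principle shows that, for large $w$, the spectrum up to
$\max\mathcal J$ consists of at most $Cw^3$ eigenvalues. Those of the chosen
parity are denoted by $E_1(w)\le E_2(w)\le\dots$, counted with multiplicity.

\subsection{Constant field strength}

The unfolded spacings are $s_n=\bar N(E_{n+1})-\bar N(E_n)$. The only property
of the unfolding that we need is $0<\partial_E\bar N\le Cw^3$ on $\mathcal J$.
As in Ref.~\cite{SMW2}, we merge the spectra for neighboring field strengths:
\begin{equation}
F(s)=\frac{\int_W^{W+\ell}\#\{n:\ E_n,E_{n+1}\in\mathcal J,\ s_n\le s\}\,dw}
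{\int_W^{W+\ell}\#\{n:\ E_n,E_{n+1}\in\mathcal J\}\,dw}.
\label{F}
\end{equation}
For fixed $\ell$ the relative width of the field range is of order $\hbar$ and
vanishes in the limit.

\subsection{Constant scaled energy}

Alternatively, one fixes $\hat E$ and determines the values $w_n(\hat E)$ with
$E_n(w_n)=\hat E$. We take the spacings between consecutive $w_n$ in $[W,2W]$,
unfold them with a density of at most $CW^2$, and merge them uniformly over
$\hat E\in\mathcal J$. The resulting cumulative distribution is called
$\hat F(s)$.

To relate the two spectra, substitute $\bm r=\hbar^{1/2}\bm x$. Then
$H=w^{-1}T_1-w^{1/2}/|\bm x|$, where $T_1$ is independent of $w$ and
$T_1+C\ge0$. The eigenvalues are continuous in $w$, and the operator
\[
w^{-1/2}(H+C/w)=w^{-3/2}(T_1+C)-1/|\bm x|
\]
is nonincreasing in $w$. For large $W$ and $E_n(w)\le\max\mathcal J<0$ it
follows that
\begin{equation}
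E_n(w)-E_n(w')\ge c\,\frac{w'-w}{W},\qquad W\le w\le w'\le2W .
\label{mono}
\end{equation}
In particular, each level takes the value $\hat E$ at most once in $[W,2W]$.

\subsection{Main result}

\textbf{Theorem.} \emph{For every window $\mathcal J$ there is an open set
$\mathcal P$ of admissible parameter points which contains}
\begin{itemize}
\item[(a)] \emph{all admissible points with $\delta'=0$ and $\mu'\ne0$;}
\item[(b)] \emph{all admissible points with $\gamma_2=-2\gamma_3\neq0$, i.e.,
$\mu'=-2\delta'/15\neq0$, and $b_1b_2b_3\ne0$;}
\item[(c)] \emph{for each $0<\alpha_{\rm e}<1$ and each $\bm b$ not along a
$\langle110\rangle$ axis, all points with $\mu'=0$ and sufficiently small
$|\delta'|>0$.}
\end{itemize}
\emph{For each point of $\mathcal P$ there are constants $c,s_0,\ell_0>0$ with
the following property. For every $M>0$, all sufficiently large $W$ and all
$\ell_0\le\ell\le W$,}
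\begin{equation}
F(s)\ge cs\quad\text{and}\quad\hat F(s)\ge cs
\qquad\text{for}\quad W^{-M}\le s\le s_0 .
\label{main}
\end{equation}

Since $\mathcal P$ is open, case (a) yields weakly warped bands with any field
direction. Case (c) is the family studied in Refs.~\cite{SMW1,SMW2,SLMW}. Case
(b) needs no small parameter. It contains, for example,
$\alpha_{\rm e}=1/2$, $\delta'=-0.15$, $\mu'=0.02$ with all the field
directions outside the symmetry planes that were used in Ref.~\cite{SMW2}.

\section{Discussion of the classical dynamics\label{sec:class}}

\subsection{Isotropic hole bands\label{sec:bands}}

The symbol of $H$ is a real symmetric matrix, and its eigenvalues are the
classical Hamiltonians of the three bands. If $\Lambda(\bm k)$ has the
eigenvalue $\alpha k^2$, one of them is
\begin{equation}
\mathcal H_0=\frac{\alpha_{\rm e}}2(\bm p+\bm A)^2
+\frac\alpha2(-\bm p+\bm A)^2-\frac1r .
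\label{H0}
\end{equation}
We need an eigenvalue of $\Lambda$ which is equal or close to $\alpha k^2$ and
is simple for all nonzero $\bm k\perp\bm b$.

In case (a) we have $Q=a\bm k\bm k^{\rm T}$ with $a\neq0$. The longitudinal
eigenvalue $(\alpha_{\rm t}+a)k^2$ is simple for all $\bm k\ne0$.

For case (b) we use the characteristic polynomial
\begin{equation}
\det(x-Q)=x^3-ak^2x^2+(a^2-d^2)\,x\sum_{i<j}k_i^2k_j^2
-(a-d)^2(a+2d)\,k_1^2k_2^2k_3^2 .
\end{equation}
For $a=-2d$ the constant term vanishes identically. Thus $\alpha_{\rm t}k^2$ is
an exact eigenvalue of $\Lambda$, however strongly the other two bands are
warped. The coefficient of $x$ shows that it is simple unless $\bm k$ lies on a
cubic axis. The plane perpendicular to $\bm b$ contains no cubic axis if
$b_1b_2b_3\neq0$.

In case (c) we have
$\Lambda=(1-\alpha_{\rm e})k^2+\frac65\delta'(k^2+Q_*)$, where $Q_*$ is the
matrix $Q$ for $(a,d)=(-3,2)$. A degenerate eigenvalue $x$ requires $Q_*-x$ to
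have rank at most one.
\begin{itemize}
\item If all $k_i\ne0$, the off-diagonal elements force the diagonal elements
of $Q_*-x$ to be $2k_i^2$. Then $x=-5k_i^2$ for all $i$, and $\bm k$ lies on a
$\langle111\rangle$ axis.
\item If only $k_3$ vanishes, rank one requires $x=0$ and
$9k_1^2k_2^2=4k_1^2k_2^2$, which is impossible.
\end{itemize}
Degeneracies therefore occur only on $\langle111\rangle$, with eigenvalues
$(-\frac53,-\frac53,\frac13)k^2$, and on $\langle100\rangle$, with eigenvalues
$(-3,0,0)k^2$. A plane containing axes of both kinds has its normal along
$\langle110\rangle$. For every other $\bm b$, either the lowest or the highest
eigenvalue of $Q_*$ is simple on the whole plane. The corresponding band
differs from $\mathcal H_0$, with $\alpha=1-\alpha_{\rm e}$, by $O(\delta')$.

\subsection{Invariant tori}

We take the $z$ axis along $\bm b$ and rescale $\bm r$ and $\bm p$ by the
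common factor $(\alpha_{\rm e}+\alpha)^{-1/3}$. Up to positive constant factors
in the energy and the actions, which affect none of the conditions below,
$\mathcal H_0$ becomes the Hamiltonian of the diamagnetic Kepler
problem~\cite{FW},
\begin{equation}
\frac{p^2}2+\frac{\rho^2}8+\xi L-\frac1r,\qquad
\xi=\frac{|\alpha_{\rm e}-\alpha|}{2(\alpha_{\rm e}+\alpha)} .
\label{Kep}
\end{equation}
Here $L=\pm L_z$, with the sign chosen to make $\xi\geq0$. Consider the
circular orbit with $L>0$ and radius $R$ in the plane $z=0$. Put $u=R^{-3}$ and
$\Omega=L/R^2$. With the radial and vertical frequencies $\omega_1$ and
$\omega_2$ one finds
\begin{equation}
\Omega^2=u+\frac14,\qquad\omega_1^2=u+1,\qquad\omega_2^2=u,\qquad
E=\frac{R^2}4-\frac1{2R}+\xi L .
\label{freq}
\end{equation}
The energy increases from $-\infty$ to $\infty$ with $R$, and $E<0$ implies
$u>1/2$. We choose an orbit, with $L=L_0$, whose energy is in the interior of
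$\mathcal J$ and for which $\omega_1/\omega_2$ is irrational.

On this orbit the hole momentum $-\bm p+\bm A$ is azimuthal and has the modulus
$|\frac12\mp\Omega|R\ne0$. By Sec.~\ref{sec:bands} the selected band is
therefore simple and holomorphic on the closure of a complex neighborhood
$\mathcal U$ of the orbit. In case (c), $\mathcal U$ does not depend on
$\delta'$.

At fixed $L$ the orbit is a nonresonant elliptic equilibrium of the motion in
$\rho$ and $z$. Birkhoff normalization up to degree $19$, with $L$ as a
parameter, gives analytic action-angle variables $\bm I=(L,I_1,I_2)$,
$\bm\theta=(\theta_0,\theta_1,\theta_2)$ in which
\begin{equation}
\mathcal H_0=K_0(\bm I)+O\big((|I_1|+|I_2|)^{10}\big).
\end{equation}
The transformation is exact symplectic, and $K_0$ is a polynomial in $I_1$ and
$I_2$. In Appendix~\ref{app:NF} we show that, at $\bm I=(L_0,0,0)$,
\begin{equation}
\det K_0''=\left[\frac{3u}{R^2(u+1)}\right]^3
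\frac{19u+15}{64u(3u-1)^2}\ne0,
\qquad K_0''\bm I\ \text{is not parallel to}\ \nabla K_0 .
\label{twist}
\end{equation}
The only singular value, $u=1/3$, lies at positive energy.

The normalization can be chosen to commute with $z\to-z$. Inversion then acts
as $(\theta_0,\theta_2)\to(\theta_0+\pi,\theta_2+\pi)$. To work with one
parity, we pass to the quotient by inversion, on which
$(2\theta_0,\theta_1,\theta_2-\theta_0)$ are angles. The conjugate actions are
linear in $\bm I$, so the two nondegeneracy conditions are unchanged. We keep
the notation $(\bm\theta,\bm I)$.

We now use the KAM theorem of Popov (Corollary~1.2 of Ref.~\cite{Pop2}) in the
following special case.

\emph{Let $K_0$ be analytic, with $\nabla K_0$ a diffeomorphism on a fixed
ball, and fix $\tau>2$. Let $D$ be a ball of small radius $\eta$ well inside
the fixed ball. Let $\mathcal H$ be real analytic with
$|\mathcal H-K_0|\le\epsilon$ on a complex neighborhood of
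$\mathbb T^3\times D$, of fixed width in $\bm\theta$ and of width proportional
to $\eta$ in $\bm I$. Put $\kappa=\eta^2$. If $\epsilon/\kappa^2$ is below a
constant independent of $\eta$, there are a smooth exact symplectic map $\chi$
and a closed set $\mathcal E\subset D$ of positive measure such that}
\begin{equation}
\mathcal H\circ\chi=K(\bm I)+\mathcal R(\bm\theta,\bm I),\qquad
\|K-K_0\|_{C^2}\le C\sqrt\epsilon/\kappa^2 ,
\label{KAM}
\end{equation}
\emph{where $\mathcal R$ and all its derivatives vanish on
$\mathbb T^3\times\mathcal E$. On $\mathcal E$, the frequency
$\bm\omega=\nabla K$ satisfies $|\bm n\cdot\bm\omega|\ge\kappa|\bm n|^{-\tau}$
for all nonzero $\bm n\in\mathbb Z^3$.}

The Gevrey norm in Ref.~\cite{Pop2} is bounded by $C\epsilon$ through Cauchy's
estimates, with $L_1$ fixed and $L_2=C/\eta$. The set of Diophantine
frequencies has positive measure because $\kappa\ll\eta$.

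We take $D$ of size proportional to $\eta$ around the point with $L=L_0$ and
$I_1=I_2=3\eta$. Suppose that the symbol of $H$ has a simple holomorphic
eigenvalue $\mathcal H$ on $\overline{\mathcal U}$ with
\begin{equation}
|\mathcal H-\mathcal H_0|<\eta^{10}. \label{close}
\end{equation}
For real arguments this eigenvalue has a fixed position in the ordered spectrum
of an even matrix, so it is even under inversion. The theorem applies with
$\epsilon=C\eta^{10}$ and gives $\|K-K_0\|_{C^2}\le C\eta$. We fix $\eta$ so
small that $K(D)$ lies in a compact part of the interior of $\mathcal J$, and
that $K''\bm I$ is not parallel to $\nabla K$ on $D$. The latter means that
\begin{equation}
K\quad\text{and}\quad Y=\bm I\cdot\nabla K\quad
\text{have independent gradients on }D. \label{indep}
\end{equation}

For fixed $\mathcal H_0$, $\mathcal U$ and $\eta$, condition~(\ref{close}) is
open in the parameters. It holds with $\mathcal H=\mathcal H_0$ in cases (a)
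and (b), and for small $|\delta'|>0$ in case (c). We define $\mathcal P$ as the
union of these open sets.

\section{Appearance of small spacings\label{sec:small}}

\subsection{Quasimodes\label{sec:quasi}}

States of fixed parity are $\mathbb C^3$-valued sections of a flat line bundle
over $(\mathbb R^3\setminus\{0\})/\pm1$. The transformations above combine to
an exact symplectic embedding of $\mathbb T^3\times D$ into the cotangent
bundle of this space. We use the standard quantization of such an
embedding~\cite{CdV,Pop1,Zw}.

\emph{There are a vector $\bm\nu\in\mathbb R^3$, independent of $\hbar$, and a
Fourier integral operator $U$, which maps the span of the functions
$e^{i(\bm m+\bm\nu)\cdot\bm\theta}$, $\bm m\in\mathbb Z^3$, to smooth compactly
supported sections. For actions in a compact subset of $D$, and up to errors
$O(\hbar^\infty)$, $U$ is isometric and $HU=U\tilde H$. Here $\tilde H$ is a
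pseudodifferential operator on the torus. Its symbol has an expansion in powers
of $\hbar$, whose first term is the transformed symbol of $H$.}

The vector $\bm\nu$ contains the Maslov indices and the parity. The operator
$U$ acts on each of the three components, and the statement is applied to each
matrix element of $H$.

Put $\bm I_{\bm m}=(\bm m+\bm\nu)/w$. For any order $M'$,
Appendix~\ref{app:QM} constructs states $\Psi_{\bm m}$ and real quasienergies
\begin{equation}
x_{\bm m}(w)=K(\bm I_{\bm m})
+\sum_{j=1}^{M'}w^{-j}\,\mathrm{Re}\,K_j(\bm I_{\bm m}),
\label{xm}
\end{equation}
with smooth functions $K_j$. For all $\bm m$ with
$\mathrm{dist}(\bm I_{\bm m},\mathcal E)=O(\hbar)$, and all coefficient vectors
$z=(z_{\bm m})$, they satisfy
\begin{equation}
\|(H-x_{\bm m})\Psi_{\bm m}\|=O(w^{-M'}),\qquad
c\,|z|\le\Big\|\sum z_{\bm m}\Psi_{\bm m}\Big\|\le C|z| .
\label{QM}
\end{equation}
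Here and below, increasing $M'$ only raises the threshold for $w$ and does not
change the constants $c$ and $C$.

Take any family of such $\bm m$; it has $O(w^3)$ members. Let $G_x(w,\Delta)$
be the number of gaps of size at most $\Delta$ between consecutive
$x_{\bm m}$. Let $G(w,\Delta)$ be the corresponding number for the true
eigenvalues in $\mathcal J$. We claim that
\begin{equation}
G(w,C\Delta)\ge c\,G_x(w,\Delta)\qquad\text{for}\quad
w^{2-M'}\le\Delta\le w^{-3}. \label{transfer}
\end{equation}

Suppose that $k_j$ quasienergies lie within a distance $\Delta$ of $j\Delta$,
$j\in\mathbb Z$. By Eq.~(\ref{QM}), every $\Psi$ in the $k_j$-dimensional span
of their states satisfies
\[
\|(H-j\Delta)\Psi\|\le\big[C\Delta+O(w^{3/2-M'})\big]\|\Psi\|
\le C_1\Delta\|\Psi\| .
\]
The spectral theorem gives at least $k_j$ eigenvalues within $C_1\Delta$ of
$j\Delta$. Hence there are at least $k_j-1$ true spacings of size at most
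$2C_1\Delta$ in this interval. Each true spacing is counted for at most
$2C_1+1$ values of $j$. Finally $G_x\le\sum_j(k_j-1)_+$, since each small gap
lies within $\Delta$ of some $j\Delta$. This proves Eq.~(\ref{transfer}).

\subsection{Crossing inequality}

A large number of crossings does not obviously imply many small spacings,
because many levels could cross at the same point. The following inequality
holds regardless of such coincidences.

\textbf{Lemma.} \emph{Let $x_1,\dots,x_N$ be continuously differentiable on
$[t_0,t_1]$ with $|\dot x_m|\le v$. Let them be divided into two groups
$\mathcal N_\pm$ such that $x_m-x_{m'}$ is strictly increasing for
$m\in\mathcal N_+$, $m'\in\mathcal N_-$. Let $X$ be the number of these
differences which change sign. Suppose that, at $t_0$ and at $t_1$, every
closed interval of length $y\geq0$ contains at most $y/\Delta+Z$ of the $x_m$.
Then}
\begin{equation}
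\int_{t_0}^{t_1}G_x(t,2\Delta)\,dt\ge\frac{\Delta}{8v}\,(X-ZN).
\label{cross}
\end{equation}

\emph{Proof.} Let $y_1(t)\le\dots\le y_N(t)$ be the ordered values, and let
$r_m$ be the rank of $x_m$, with ties broken arbitrarily. We replace the rank
by the continuous function
\begin{equation}
\Phi_m(t)=\min_{1\le i\le N}
\left[\,i+\frac{\big(x_m(t)-y_i(t)\big)_+}{\Delta}\right].
\end{equation}
Each $y_i$ has Lipschitz constant $v$, so $\Phi_m$ has Lipschitz constant
$2v/\Delta$. Taking $i=r_m$ shows that $\Phi_m\le r_m$. At the two end points
the hypothesis gives $r_m-i\le(y_{r_m}-y_i)/\Delta+Z$ for $i\le r_m$, so that
$\Phi_m\ge r_m-Z$ there.

Exchanges within $\mathcal N_+$ do not alter the sum of its ranks, and
exchanges with $\mathcal N_-$ can only raise it. This sum therefore grows by at
least $X$, and
\begin{equation}
\sum_{m\in\mathcal N_+}\big[\Phi_m(t_1)-\Phi_m(t_0)\big]\ge X-ZN .
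\label{lower}
\end{equation}

At a given time, call a rank $r$ \emph{crowded} if $y_r-y_i\le(r-i)\Delta$ for
some $i<r$. At least half of the $r-i$ gaps between $y_i$ and $y_r$ are then at
most $2\Delta$. Take the largest crowded rank $r$ with its block $(i,r]$, then
the largest crowded rank not exceeding $i$ with its block, and so on. As in the
rising sun lemma, these blocks are disjoint and cover all crowded ranks. There
are thus at most $2G_x(t,2\Delta)$ crowded ranks.

A group of $k\ge2$ equal values contains at least $k-1$ crowded ranks. Hence at
most $4G_x(t,2\Delta)$ of the $x_m$ equal the value of a crowded rank. Every
other $x_m$ is not tied, and its minimum is attained only at $i=r_m$. For such
an $m$, the function $\Phi_m$ is constant near $t$. It follows that
$\sum_m|\dot\Phi_m|\le(8v/\Delta)\,G_x(t,2\Delta)$ almost everywhere.
Integration and Eq.~(\ref{lower}) give the claim. \hfill$\square$

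\subsection{Number of crossings}

We first select two sets of tori with overlapping energies but different values
of $Y$. By Eq.~(\ref{indep}), $K$ and $Y$ are part of a coordinate system on a
small closed ball $D'\subset D$ around a density point of $\mathcal E$. By
Fubini's theorem, the slice $\mathcal E\cap D'\cap\{K=E\}$ has positive area
for a set of energies of positive measure. For each such $E$ there are
rationals $Y_1<Y_2$ for which the parts $Y<Y_1$ and $Y>Y_2$ of the slice both
have positive area. One pair $(Y_1,Y_2)$ must serve for a set of energies of
positive measure. Put
\[
\mathcal E_+=\mathcal E\cap D'\cap\{Y<Y_1\},\qquad
\mathcal E_-=\mathcal E\cap D'\cap\{Y>Y_2\},
\]
and let $f_\pm(E)\,dE$ be the volume of the part of $\mathcal E_\pm$ with
$K\in dE$. The functions $f_\pm$ are bounded and have compact support.
Therefore
\begin{equation}
q(y)=\int f_+(E)f_-(E+y)\,dE
\end{equation}
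is continuous, and $q(0)>0$ by construction.

Let $\ell_0\le\ell\le2\ell_0$, where $\ell_0$ is fixed below. Let
$\mathcal N_\pm$ consist of those $\bm m$ for which the cube
$\bm I_{\bm m}(W)+[0,1/W)^3$ meets $\mathcal E_\pm$. For large $W$ these sets
are disjoint and have $N\le CW^3$ elements together. For $W\le w\le W+\ell$
their actions stay within $O(\hbar)$ of $\mathcal E_\pm$, so
Sec.~\ref{sec:quasi} applies throughout. Equation~(\ref{xm}) gives
\begin{equation}
\frac{dx_{\bm m}}{dw}=-\frac{Y(\bm I_{\bm m})}{w}+O(W^{-2}).
\end{equation}
We can thus take $v=C/W$. Moreover, every level of $\mathcal N_+$ gains on
every level of $\mathcal N_-$ at a rate of at least $\beta/W$, where
$\beta=(Y_2-Y_1)/2$.

On the cube of $\bm m$ we have $|x_{\bm m}(W)-K|\le C_2/W$. Suppose that
$\bm I\in\mathcal E_+$ and $\bm I'\in\mathcal E_-$ satisfy
\[
2C_2/W<K(\bm I')-K(\bm I)<(\beta\ell-2C_2)/W .
\]
Then the levels belonging to their cubes cross. Each pair of cubes has the
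volume $W^{-6}$, so for $\beta\ell>4C_2$ and large $W$
\begin{equation}
X\ge W^6\int_{2C_2/W}^{(\beta\ell-2C_2)/W}q(y)\,dy
\ge\tfrac12\,q(0)\,(\beta\ell-4C_2)\,W^5 .
\end{equation}

If the $x_{\bm m}(w)$ lie in an interval of length $y$, then on the
corresponding cubes of side $1/w$ the function $K$ ranges over an interval of
length $y+C/w$. Since $\nabla K\ne0$, there are at most $C(W^3y+W^2)$ such
$\bm m$. The hypothesis of the lemma therefore holds for $\Delta\le cW^{-3}$
with $Z=CW^2$, and $ZN\le CW^5$.

For large $W$ none of these constants depends on $\ell$. We can thus fix
$\ell_0$ so that $X-ZN\ge c\ell W^5$. Equations~(\ref{cross})
and~(\ref{transfer}) now yield, after renaming $\Delta$,
\begin{equation}
\int_W^{W+\ell}G(w,\Delta)\,dw\ge c\,\ell\,W^6\Delta,
\qquad W^{3-M'}\le\Delta\le cW^{-3}. \label{key}
\end{equation}
Dividing a longer interval into pieces extends this to all
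$\ell_0\le\ell\le W$.

A spacing of size at most $\Delta$ has an unfolded size of at most
$CW^3\Delta$, and the denominator of Eq.~(\ref{F}) is at most $C\ell W^3$.
Choosing $M'>M+6$ proves $F(s)\ge cs$.

For $\hat F$ we use Eq.~(\ref{key}) with $\ell=W/2$. If
$E_{n+1}(w)-E_n(w)\le\Delta$ and $\hat E=E_n(w)$, then Eq.~(\ref{mono}) gives
$w_{n+1}(\hat E)-w_n(\hat E)\le CW\Delta$. The unfolded size of this spacing is
at most $CW^3\Delta$. Equation~(\ref{mono}) also shows that $w\mapsto E_n(w)$
maps a set of measure $\mu$ to a set of measure at least $c\mu/W$. The number
of these small spacings, integrated over $\hat E\in\mathcal J$, is thus at
least $cW^6\Delta$. The total number for each $\hat E$ is at most $CW^3$. This
gives $\hat F(s)\ge cs$ and completes the proof of the theorem.

\section{Transitions between spacing distributions\label{sec:trans}}

The transition formulas of Refs.~\cite{LH,SBW} describe the normalized spacing
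$s=S/\langle S\rangle$ of a $2\times2$ matrix. In the normalization of
Ref.~\cite{SBW}, the Gaussian matrices have diagonal elements of variance $1$
and off-diagonal components of variance $1/2$. For any Hermitian $2\times2$
matrix $h$,
\[
S^2=(h_{11}-h_{22})^2+(2\,\mathrm{Re}\,h_{12})^2+(2\,\mathrm{Im}\,h_{12})^2 .
\]
Suppose that the first two brackets are independent Gaussians of variance
$2\sigma^2$, with arbitrary means. Then
$\mathrm{Prob}(S\le y)\le y^2/(4\sigma^2)$, and hence
\begin{equation}
F_\lambda(s)\le\frac{\langle S^2\rangle}{4\sigma^2}\,s^2 . \label{sur}
\end{equation}
In the following, the parameter point lies in $\mathcal P$, and $F$ may be
replaced by $\hat F$.

\subsection{GOE $\to$ GUE}

Here $\sigma^2=1+\lambda^2$ and $\langle S^2\rangle\le6\sigma^2$, so that
$F_\lambda(s)\le\frac32s^2$ for all $\lambda$. We evaluate Eq.~(\ref{main}) at
$s_1=\min(s_0,c/3)$ and obtain, for all large $W$,
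\begin{equation}
\inf_{0\le\lambda\le\infty}\ \sup_s
\big|F(s)-F_{\mathrm{GOE}\to\mathrm{GUE}}(s;\lambda)\big|
\ge\frac{c\,s_1}2>0 .
\end{equation}
The error of the best fit therefore stays bounded away from zero as
$\hbar\to0$, however $\lambda$ is allowed to depend on $\hbar$.

\subsection{Poisson $\to$ GUE and Poisson $\to$ GOE}

We apply Eq.~(\ref{sur}) conditionally on the Poissonian element. In both
transitions $\sigma=\lambda$ and $\langle S^2\rangle\le2+6\lambda^2$, which
gives
\begin{equation}
F_\lambda(s)\le\tfrac12\,(3+\lambda^{-2})\,s^2 .
\end{equation}
The two-parameter formula of Ref.~\cite{SLMW} is a convex combination of these
two distributions and obeys the same bound. Choosing
$s=\min[s_0,c/(3+\lambda^{-2})]$ in Eq.~(\ref{main}), we find for every $M$ and
large $W$
\begin{equation}
\sup_s|F(s)-F_\lambda(s)|\ge c'\min(1,\lambda^2)
\qquad\text{for all }\lambda\ge W^{-M},
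\end{equation}
with a constant $c'>0$. The fit error can thus tend to zero only if
$\lambda\to0$, which is the Poissonian end point.

If the fit is also to reproduce the small spacings up to a constant factor,
$F\le CF_\lambda$, then the choice $s=W^{-M}$ gives $\lambda=O(W^{-M/2})$. In
that case $\lambda$ must vanish faster than every power of $\hbar$.

More generally, Eq.~(\ref{main}) excludes every limiting distribution with
$P(s)\to0$ for $s\to0$. This covers the exact GOE and GUE distributions of
large matrices and the Brody distribution with a positive exponent.

\section{Summary and outlook\label{sec:sum}}

We have proved that the spacing distribution of magnetoexcitons obeys
$F(s)\ge cs$ in the semiclassical limit, for an open set of band parameters and
in every window of negative scaled energies. This establishes the absence of
level repulsion predicted by Berry and Robnik for a realistic nonseparable
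Hamiltonian, including field directions outside all symmetry planes. It also
answers, on this set, the question of Ref.~\cite{SMW2} whether the Wigner
surmise survives as $\hbar\to0$. It does not for any nonzero coupling. There is
no conflict with the numerical fits, which were made at finite $\hbar$, for
instance $\hbar\approx0.14$ at $3\,$T.

The result has limitations. We have not estimated $c$, the threshold for $W$ or
the size of $\mathcal P$, and $c$ may be very small where the motion is mostly
chaotic. In particular, we have not shown that the point $\mu'=0$,
$\delta'=-0.15$ of Ref.~\cite{SMW2} lies in $\mathcal P$. The theorem covers
$\mu'=0$ for small $|\delta'|$, and $\delta'=-0.15$ for $\mu'$ near $0.02$. The
bound concerns merged spectra, and it does not determine the full limiting
distribution.

Section~\ref{sec:small} uses only the properties~(\ref{KAM})
and~(\ref{indep}) of a simple band. It therefore applies at any other point
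where such tori can be established. The band structure fit of Sch\"one
\emph{et al.}~\cite{Sch} for $\mathrm{Cu_2O}$ gives
$\gamma_2/\gamma_3\approx-2.05$, close to the line of case (b). This suggests
extending the theorem to a model with spin-orbit coupling, which is not treated
here.

\appendix

\section{Normal form at the circular orbit\label{app:NF}}

Put $x=\rho-R$. We expand the potential
$L^2/(2\rho^2)+\rho^2/8-(\rho^2+z^2)^{-1/2}$ of Eq.~(\ref{Kep}) around its
minimum. Up to fourth order, the nonconstant terms are
\[
\tfrac12\omega_1^2x^2+\tfrac12\omega_2^2z^2+c_{30}x^3+c_{12}xz^2
+c_{40}x^4+c_{22}x^2z^2+c_{04}z^4
\]
with
\[
c_{30}=-\frac{2u+1}{2R},\quad c_{12}=-\frac{3u}{2R},\quad
c_{40}=\frac{12u+5}{8R^2},\quad c_{22}=\frac{3u}{R^2},\quad
c_{04}=-\frac{3u}{8R^2}.
\]
We insert $x=\sqrt{2I_1/\omega_1}\cos\theta_1$ and
$z=\sqrt{2I_2/\omega_2}\cos\theta_2$. The quartic terms contribute their
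averages. The cubic terms contribute in second order: on an oscillator of
frequency $\omega$, a static force $f$ gives $-f^2/(2\omega^2)$, and a force
$f\cos\omega't$ gives $-f^2/[4(\omega^2-\omega'^2)]$. The second derivatives of
$K_0$ with respect to $I_1$ and $I_2$ are therefore
\begin{align}
\partial_1^2K_0&=\frac{3c_{40}}{\omega_1^2}-\frac{15c_{30}^2}{2\omega_1^4},\\
\partial_2^2K_0&=\frac{3c_{04}}{\omega_2^2}-\frac{c_{12}^2}{\omega_2^2}
\left[\frac1{\omega_1^2}+\frac1{2(\omega_1^2-4\omega_2^2)}\right],\\
\partial_1\partial_2K_0&=\frac1{\omega_1\omega_2}
\left[c_{22}-\frac{3c_{30}c_{12}}{\omega_1^2}
+\frac{2c_{12}^2}{\omega_1^2-4\omega_2^2}\right].
\end{align}
The remaining elements are the derivatives with respect to $L$ of
$\nabla K_0=(\Omega+\xi,\omega_1,\omega_2)$. From $L^2=R^4/4+R$ we get
$du/dL=-6u\Omega/[R^2(u+1)]$. Altogether,
\begin{equation}
K_0''=-\frac{3u}{R^2(u+1)}
\begin{pmatrix}
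1&\dfrac\Omega{\omega_1}&\dfrac\Omega{\omega_2}\\[3mm]
\dfrac\Omega{\omega_1}&\dfrac{8u+3}{8(u+1)}&
\dfrac{12u^2+u+1}{4(3u-1)\omega_1\omega_2}\\[3mm]
\dfrac\Omega{\omega_2}&\dfrac{12u^2+u+1}{4(3u-1)\omega_1\omega_2}&
\dfrac{3(8u^2-u-1)}{8u(3u-1)}
\end{pmatrix}.
\end{equation}
As a check, all elements approach $-3/R^2$ for $u\to\infty$. This is the
Hessian of the Kepler energy $-1/[2(L+I_1+I_2)^2]$.

Eliminating the first row and column of the matrix leaves
\[
\det\begin{pmatrix}
\dfrac1{8(u+1)}&\dfrac{u+1}{2(3u-1)\omega_1\omega_2}\\[3mm]
\dfrac{u+1}{2(3u-1)\omega_1\omega_2}&-\dfrac{u+1}{8u(3u-1)}
\end{pmatrix}
=-\frac{19u+15}{64u(3u-1)^2},
\]
which gives the determinant in Eq.~(\ref{twist}). At $\bm I=(L_0,0,0)$ the
vector $K_0''\bm I$ is proportional to $(1,\Omega/\omega_1,\Omega/\omega_2)$.
It could be parallel to $\nabla K_0$ only if $\omega_1^2=\omega_2^2$, which
Eq.~(\ref{freq}) excludes.

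\section{Construction of the quasimodes\label{app:QM}}

We combine the construction on KAM tori~\cite{CdV,Pop1} with the transport
equations for multicomponent waves~\cite{LF,EW}. We write $f\equiv g$ if $f-g$
and all its derivatives vanish on $\mathbb T^3\times\mathcal E$. By Taylor's
theorem such a difference is $O(\hbar^\infty)$ at a distance $O(\hbar)$ from
$\mathcal E$.

Let $\zeta$ be a smooth function which vanishes near $0$ and equals $1$ outside
$(-\frac12,\frac12)$. For a smooth function $f$ with Fourier coefficients
$f_{\bm n}(\bm I)$ and angular average $\langle f\rangle$, define
\[
\mathcal Sf=\sum_{\bm n\ne0}
\frac{\zeta(|\bm n|^\tau\,\bm n\cdot\bm\omega/\kappa)}{\bm n\cdot\bm\omega}\,
f_{\bm n}\,e^{i\bm n\cdot\bm\theta}.
\]
Each derivative costs only a power of $|\bm n|$, so $\mathcal Sf$ is smooth.
Each cutoff equals $1$ near $\mathcal E$, and hence
\begin{equation}
-i\bm\omega\cdot\partial_{\bm\theta}\mathcal Sf\equiv f-\langle f\rangle .
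\label{hom}
\end{equation}

Acting on $\psi(\bm\theta)e^{i\bm I\cdot\bm\theta/\hbar}$ with
$\bm I=\bm I_{\bm m}$, the operator $\tilde H$ has an expansion
$\sum_j\hbar^j\mathcal D_j$. The $\mathcal D_j$ are differential operators in
$\bm\theta$ with smooth matrix coefficients. Here $\mathcal D_0$ is the
transformed symbol, and $\mathcal D_1$ equals
$-i\,\partial_{\bm I}\mathcal D_0\cdot\partial_{\bm\theta}$ plus a matrix
function.

The matrix $\mathcal D_0$ is real and has the simple eigenvalue
$K+\mathcal R\equiv K$. Its real unit eigenvector changes by a sign
$(-1)^{\sigma_j}$ along the $j$th cycle of the torus. Multiplying it by
$e^{i\bm\sigma\cdot\bm\theta/2}$ gives a smooth single-valued unit eigenvector
$\bm e$. The Hellmann--Feynman formula yields
\[
\bm e^\dagger\mathcal D_1(f\bm e)\equiv
-i\bm\omega\cdot\partial_{\bm\theta}f+gf,
\qquad g=\bm e^\dagger\mathcal D_1\bm e .
\]
Put $K_1=\langle g\rangle$, $\varphi=\exp(-\mathcal Sg)$ and
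$\psi_0=\varphi\bm e$. Equation~(\ref{hom}) then gives, for every scalar
function $f$,
\begin{equation}
\bm e^\dagger(\mathcal D_1-K_1)(f\psi_0)\equiv
-i\varphi\,\bm\omega\cdot\partial_{\bm\theta}f . \label{tr}
\end{equation}

We now solve
\begin{equation}
(\mathcal D_0-K)\psi_j+\sum_{i=1}^j(\mathcal D_i-K_i)\psi_{j-i}\equiv0
\label{rec}
\end{equation}
with $\psi_j=f_j\psi_0+\psi_j^\perp$ and $\psi_j^\perp\perp\bm e$. For $j=1$
the component along $\bm e$ vanishes by Eq.~(\ref{tr}). For $j\ge2$ this
component, divided by $\varphi$, reads
\[
-i\bm\omega\cdot\partial_{\bm\theta}f_{j-1}-K_j+g_j\equiv0 ,
\]
where $g_j$ is known from the previous steps. It is solved by
$K_j=\langle g_j\rangle$ and $f_{j-1}=-\mathcal Sg_j$. In each order the
component orthogonal to $\bm e$ then determines $\psi_j^\perp$, because
$\mathcal D_0-K-\mathcal R$ is invertible on that subspace.

We stop at $j=M'$, set $f_{M'}=0$, and define
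\[
\Psi_{\bm m}=U\Big[\sum_{j=0}^{M'}\hbar^j\psi_j(\bm\theta,\bm I_{\bm m})\,
e^{i(\bm m+\bm\nu)\cdot\bm\theta}\Big].
\]
These states are smooth and have compact support away from the origin, so they
lie in the domain of $H$. The map from the coefficients $z_{\bm m}$ to the sum
of the brackets is a pseudodifferential operator with the leading symbol
$\psi_0$. Since $|\psi_0|=|\varphi|$ is bounded above and away from zero,
G{\aa}rding's inequality~\cite{Zw} gives the second part of Eq.~(\ref{QM}).

Equation~(\ref{rec}) gives the first part with the complex number
$K+\sum_j\hbar^jK_j$ in place of $x_{\bm m}$. Because $H$ is self-adjoint, the
imaginary part of this number is $O(\hbar^{M'})$ and may be dropped.

\end{document}
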